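\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The ball multiplier problem for Taylor series]{The ball multiplier problem for Taylor series: Fock, Bergman and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor series in the Fock space on $\C^d$, and in the Bergman and Hardy spaces of the unit ball, are known to converge in norm for $1<p<\infty$ when the multi-indices are summed over dilates of a polytope. We prove that summation over Euclidean balls fails for every $p\ne2$ and $d\ge2$, as does summation over any convex body with a non-flat $C^{1,\beta}$ piece of boundary in the positive orthant. In contrast with Fourier series, it succeeds for some strictly convex $C^1$ body. For smooth bodies of positive curvature we show that the Lebesgue constants have exact order $N^{(d-1)^2/(4d)}$, and in two variables we find the growth exponent for every $p$.
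\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Norm convergence of power series has been taken up in several recent works. Chakrabarti, Edholm and McNeal \cite{CEM} proved that square partial sums converge in the Bergman space $A^p$ of any bounded Reinhardt domain for $1<p<\infty$; see \cite{MX} for a substitute at $p=1$. Jaming and Speckbacher \cite{JS} studied Hermite expansions in modulation spaces, which the Bargmann transform turns into Taylor series in Fock spaces; see also \cite{BBT}. In one variable the subject goes back to M.~Riesz for Hardy spaces, to Zhu \cite{Zhu} for Bergman spaces, and to Garling and Wojtaszczyk \cite{GW} and Lusky \cite{Lus} for Fock spaces. Our aim is to decide what happens in several variables when the series is cut off along a curved surface. The basic example is truncation by the Euclidean degree $(\alpha_1^2+\cdots+\alpha_d^2)^{1/2}$, which Trefethen \cite{Tre} advocated in polynomial approximation.

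We work with two kinds of spaces, for $d\ge2$ and $1\le p\le\infty$.

\textbf{(i) Fock spaces.} $F^p$ consists of the entire functions $f$ with $f(z)e^{-|z|^2/2}\in L^p(\C^d)$.

\textbf{(ii) Bergman and Hardy spaces.} $A^p$ consists of the holomorphic functions in $L^p$ of the unit ball of $\C^d$, and $H^p$ of those whose $L^p$ means over the spheres $|z|=t<1$ are bounded. Thus $A^\infty=H^\infty$.

The first question is whether the partial sums converge. For multiple Fourier series, Fefferman \cite{Fef71} showed that spherical sums diverge in $L^p$ unless $p=2$. His argument needs only a $C^1$ boundary that is not flat; see \cite{PST} for a general form of this principle. A Fourier multiplier of the torus is also a multiplier of the spaces above, and this is how the positive results for $1<p<\infty$ are obtained. The converse is false, so Fefferman's theorem does not answer the question for Taylor series. To our knowledge it has remained undecided, even for the disc and $F^p(\C^2)$.

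The second question is how fast the norms grow. On the torus the Lebesgue constants of smooth bodies of positive curvature have order $N^{(d-1)/2}$, by work of Il'in, Babenko, Yudin and others; see \cite{Yud} and the survey \cite{Lif}. For other $p$ the growth is tied to the Bochner--Riesz problem, which was solved in the plane by Carleson and Sjölin \cite{CS,Sjo}. These results give upper bounds for Taylor series, but we shall see that the true exponents are less than half as large.

The difficulty is that the problem is critical. Monomials of degree about $N$ interact only over distances $O(\sqrt N)$ along the cutoff surface. Over such a distance a sphere of radius $N$ departs from its tangent plane by $O(1)$, which is the spacing of the lattice. Whether the curvature is felt at all therefore depends on the Diophantine properties of the normal direction.

\subsection{Main results}

Throughout, $\Omega\subset\R^d$ is a compact convex set with $0$ in its interior, and $G$ is its Minkowski functional. For $f=\sum c_\alpha z^\alpha$ and $N=1,2,\ldots$ put
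\begin{equation}
S_Nf=\sum_{\alpha\in N\Omega}c_\alpha z^\alpha,\qquad \Lambda_N(X^p)=\|S_N\|_{X^p\to X^p},
\end{equation}
where $X^p$ stands for any of $F^p$, $A^p$, $H^p$. For $p<\infty$ polynomials are dense, so $S_Nf\to f$ for all $f\in X^p$ if and only if $\Lambda_N(X^p)$ is bounded. This holds for $p=2$, and for $1<p<\infty$ when $\Omega\cap[0,\infty)^d$ is a polytope.

Our first result answers the question of convergence. It applies in particular to the Euclidean ball.

\begin{thm}\label{divergence}
Let $1\le p\le\infty$, $p\neq2$. Suppose that $\partial\Omega$ is of class $C^{1,\beta}$, $\beta>0$, near some point with positive coordinates, and that no neighbourhood of this point in $\partial\Omega$ lies in a hyperplane. Then $\sup_N\Lambda_N(X^p)=\infty$. Hence $\sup_N\|S_Nf\|=\infty$ for some $f\in X^p$.
\end{thm}

Thus, if $\partial\Omega\cap(0,\infty)^d$ is of class $C^{1,\beta}$ and $1<p<\infty$, $p\ne2$, convergence holds exactly when $\Omega\cap[0,\infty)^d$ is a simplex.

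The next two theorems give the rate of growth. We call $\Omega$ \emph{curved} if $\partial\Omega$ is $C^\infty$ with positive Gaussian curvature. Constants may depend on $d$, $p$ and $\Omega$, but not on $N$.

\begin{thm}\label{lebesgue}
If $\Omega$ is curved and $p\in\{1,\infty\}$, then
\begin{equation}
\Lambda_N(X^p)\asymp N^{\frac{(d-1)^2}{4d}}.
\end{equation}
\end{thm}

For example, truncation at Euclidean degree $N$ has norm of order $N^{1/8}$ on $H^\infty$ of the ball of $\C^2$, against $N^{1/2}$ on $L^\infty(\T^2)$. For general $p$ write
\begin{equation}
s=\Big|\frac1p-\frac12\Big|,\qquad \kappa(p)=\frac{d-1}{2d}\max\Big\{ds-\frac12,\,0\Big\}.
\end{equation}
We say that $\Omega$ has the \emph{Bochner--Riesz property} if $(1-G)_+^\lambda$ is a Fourier multiplier of $L^{2d/(d-1)}(\R^d)$ for every $\lambda>0$.

\begin{thm}\label{growth}
Let $\Omega$ be curved and $1\le p\le\infty$.
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
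\item \textbf{Lower bound.} $\Lambda_N(X^p)\ge cN^{\kappa(p)}$.
\item \textbf{Exponents far from $2$.} If $s>1/(d-1)$, then $\Lambda_N(X^p)\asymp N^{\kappa(p)}$.
\item \textbf{All exponents.} If $d=2$, or more generally if $\Omega$ has the Bochner--Riesz property, then $\Lambda_N(X^p)=N^{\kappa(p)+o(1)}$.
\end{enumerate}
\end{thm}

Finally, the H\"older condition in Theorem \ref{divergence} cannot be dropped.

\begin{thm}\label{example}
There is a strictly convex $\Omega\subset\R^2$ with $C^1$ boundary such that $S_Nf\to f$ in $X^p$ for all $f\in X^p$ and all $1<p<\infty$.
\end{thm}

By Fefferman's argument no such body exists for Fourier series.

\begin{rem}
For $d\ge3$ and $1<p<\infty$ with $0<s\le1/(d-1)$, we obtain the matching upper bound only conditionally, through part (3). A proof of the Bochner--Riesz property for the ball in $\R^3$ has been announced in \cite{OAI}; with it, part (3) covers Euclidean degree in three variables for every $p$. Nothing else here depends on \cite{OAI}. Through the Bargmann transform, all our statements about $F^p$ are also statements about Hermite expansions in the modulation space $M^{p,p}(\R^d)$.
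\end{rem}

Section \ref{localization} reduces the problem to Fourier multipliers on windows of radius $\sqrt N$. Theorem \ref{divergence} is proved in Section \ref{holder}, and Theorems \ref{lebesgue} and \ref{growth} in Section \ref{curved}. The body of Theorem \ref{example} is built in Section \ref{strict}. Appendix \ref{appendix} contains a bound for the Lebesgue constant of a possibly very thin convex set.

\section{Localization for Taylor multipliers}\label{localization}

Write $e(t)=e^{2\pi it}$ and $\T^d=\R^d/\Z^d$. For a function $m$ on $\Z^d$, let $T_m$ multiply the $\alpha$-th Taylor or Fourier coefficient by $m(\alpha)$, and let $\|m\|_{M_p}$ be its norm on $L^p(\T^d)$. We use the following standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\|m\|_{M_p}=\|m\|_{M_{p'}}\le\|m\|_{M_1}$, and $\|m\|_{M_1}$ is the total mass of the convolution kernel. Indicators of open or closed half-spaces have uniformly bounded $M_p$ norms for $1<p<\infty$.
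\item\label{M2} If $m$ is continuous on $\R^d$ and $A$ is an invertible affine map, then $\|m\|_{M_p}$ is at most the multiplier norm of $m\circ A$ on $L^p(\R^d)$ (de Leeuw \cite{dL}). In particular, if $m\circ A$ is supported in a fixed ball and its derivatives of order $\le d+1$ are bounded by $B$, then $\|m\|_{M_p}\le CB$.
\end{enumerate}
For $r\in[0,\infty)^d$ let $\|f\|_r$ be the $L^p(\T^d)$ norm of $x\mapsto f(r_1e(x_1),\ldots,r_de(x_d))$. It is nondecreasing in each $r_j$, and $\|T_mf\|_r\le\|m\|_{M_p}\|f\|_r$.

By the next lemma it suffices to prove lower bounds in $F^p$ and upper bounds in $H^p$.

\begin{lem}\label{comparison}
$\Lambda_N(F^p)\le\Lambda_N(A^p)\le\Lambda_N(H^p)$.
\end{lem}
\begin{proof}
The operator $S_N$ commutes with dilations. A bound on the unit sphere therefore holds on every sphere about $0$, and by integration on the ball. A bound on the unit ball holds on every ball about $0$, and $e^{-p|z|^2/2}$ is a positive mixture of indicators of such balls. For $p=\infty$ use $\|f\|_{F^\infty}=\sup_te^{-t^2/2}\sup_{|z|\le t}|f(z)|$.
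\end{proof}

A \emph{window} is a ball $B(b,\sqrt N)\subset\R^d$. Let $W_N(b)$ be the least constant such that
\begin{equation}
\|T_{1_{N\Omega}}g\|_p\le W_N(b)\|g\|_p
\end{equation}
for all trigonometric polynomials $g$ with spectrum in this window. Let $W_N^*$ be the supremum of $W_N(b)$ over the windows that meet $[0,\infty)^d$.

The first theorem of this section yields all our lower bounds. In one variable, the comparison of blocks of length $\sqrt N$ with trigonometric polynomials is known; see \cite{GW,Lus,BG}.

\begin{thm}\label{lowerloc}
Let $b/N$ lie in a fixed compact subset of $(0,\infty)^d$. Then $W_N(b)\le C\Lambda_N(F^p)$ for large $N$.
\end{thm}
\begin{proof}
Let $g$ have spectrum in $B(b,\sqrt N)$. Put $\rho_j=\sqrt{b_j}$ and $f(z)=\sum\hat g(\alpha)z^\alpha/\rho^\alpha$. For $r_j=\rho_je^{u_j}$,
\[
e^{-|r|^2/2}\|f\|_r=e^{-|\rho|^2/2}e^{-\sum b_jh(u_j)}\Big\|\sum_\alpha\hat g(\alpha)e^{(\alpha-b)\cdot u}e(\alpha\cdot x)\Big\|_p,
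\]
where $h(t)=(e^{2t}-1)/2-t\ge c\min(t^2,|t|)$. Set $u=v/\sqrt N$. Apply \ref{M2} to $e^{\pm(\alpha-b)\cdot u}$ times a bump function equal to $1$ on the window. This shows that the last norm lies between $C^{-1}e^{-C|v|}\|g\|_p$ and $Ce^{C|v|}\|g\|_p$.

Moreover, $\sum b_jh(u_j)$ is at least $c\min(|v|^2,\sqrt N|v|)$, and it is bounded for $|v|\le1$. Integrate $p$-th powers against $\prod r_j\,dr_j=\prod b_je^{2u_j}du_j$, or take the supremum if $p=\infty$. For large $N$ we get $\|f\|_{F^p}\asymp c_{N,b}\|g\|_p$, with $c_{N,b}$ independent of $g$. Comparing this for $g$ and for $T_{1_{N\Omega}}g$ proves the theorem.
\end{proof}

The second theorem is a converse, and yields the upper bounds.

\begin{thm}\label{upperloc}
Let $\Theta_N=1$ for $1<p<\infty$ and $\Theta_N=\log N$ for $p\in\{1,\infty\}$. Then $\Lambda_N(H^p)\le C(\Theta_N+W_N^*)$ for large $N$.
\end{thm}
\begin{proof}
\textbf{Step 1:} decomposition into tubes. Choose $\chi_0,\ldots,\chi_d\in C_c^\infty(\R^d)$ with sum $1$ on $\Omega\cap[0,\infty)^d$, where $\chi_0$ is supported in $\Omega$ and $\chi_j$ in $\{\xi_j>0\}$ for $j\ge1$. The multipliers $\chi_j(\alpha/N)$ are uniformly bounded on $H^p$ by \ref{M2}, and $S_N$ is the identity on the range of the one with $j=0$. Up to a permutation of the coordinates, we may therefore assume that $f$ is a polynomial with spectrum in $\{\alpha_d\ge cN,\ |\alpha|\le CN\}$.

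Take $\theta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For integers $l\ge2$ put $\theta_l(y)=\theta(\sqrt{y+4}-l)$, extended by zero to $y\le-4$. These functions are smooth and sum to $1$ on $[0,\infty)$. Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[c,C]$. For $k=(k_1,\ldots,k_{d-1})$ define
\[
\psi_k(\alpha)=\chi(\alpha_d/N)\prod_{j<d}\theta_{k_j}(N\alpha_j/\alpha_d),\qquad v_k=(k_1^2,\ldots,k_{d-1}^2,N).
\]
Then $f=\sum_kf_k$ with $f_k=T_{\psi_k}f$, the sum being over $2\le k_j\le C\sqrt N$. In the linear coordinates
\begin{equation}\label{ycoord}
\alpha=y_dv_k+(k_1y_1,\ldots,k_{d-1}y_{d-1},0)
\end{equation}
we have $N\alpha_j/\alpha_d=k_j^2+k_jy_j/y_d$. Hence $\psi_k$ is supported in $\{|y|\le C,\ y_d\ge c\}$ and its $y$-derivatives are uniformly bounded.

\textbf{Step 2:} the cutoff on one tube. Let $b=Nv_k/G(v_k)$. The function $G$ is Lipschitz and $G(v_k)\asymp N$, so on the support of $\psi_k$,
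\[
G(\alpha)-N=(\alpha_d-b_d)G(v_k)/N+O(\sqrt N).
\]
On this support, $1_{N\Omega}$ therefore agrees with $1_{\{\alpha_d\le b_d\}}$ outside $B(b,C\sqrt N)$. The latter multiplier has norm $O(\Theta_N)$ on polynomials of degree $O(N)$. A smooth partition of unity covers $B(b,C\sqrt N)$ by $O(1)$ windows, and we obtain
\begin{equation}\label{tube}
\|S_Nf_k\|_r\le C(\Theta_N+W_N^*)\|f_k\|_r\qquad\text{for all }r.
\end{equation}

\textbf{Step 3:} decay of $f_k$. Let $\Sigma$ be the part of the unit sphere of $\R^d$ in $[0,\infty)^d$. For $w\in[0,\infty)^{d-1}$ put $\pi(w)=(w,\sqrt N)/\sqrt{|w|^2+N}\in\Sigma$. The cells $E_k=\pi(k+[0,1)^{d-1})$ are disjoint. We claim that
\begin{equation}\label{decay}
\|f_k\|_r\le Ce^{-cD^2}\|f\|_{r'},\qquad D=1+\sqrt N\,|r-\pi(k)|,
\end{equation}
for all $r\in\Sigma$ and $r'\in E_k$.

Put $t_j=\max(r_j,N^{-1/2})$ and $\ell(\alpha)=\sum_j\alpha_j\log(t_j/r_j')$. Then
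\[
\|f_k\|_r\le\|f_k\|_t\le\|\psi_ke^{\ell}\|_{M_p}\|f\|_{r'}.
\]
We have $|t-r'|\le CD/\sqrt N$, $r_d'\asymp1$, and $r_j'\asymp k_j/\sqrt N$ for $j<d$. Consequently
\begin{equation}\label{logs}
(t_j/r'_j)^{\pm1}\le CD\quad(j\le d),\qquad k_j|\log(t_j/r_j')|\le CD^2\quad(j<d).
\end{equation}

Let $\alpha\in[0,\infty)^d$ lie in the support of $\psi_k$. Put $n=\sum\alpha_j\asymp N$ and $\omega_j=\sqrt{\alpha_j/n}$. Then $\omega=\pi(w)$ with $|w_j-k_j|\le3$, so $|\omega-r'|\le C/\sqrt N$ and $\omega_j\le Cr_j'$. From $\log x\le x-1$ and $|\omega|=|r'|=1$ we get
\begin{align*}
2\sum_j\omega_j^2\log\frac{t_j}{\omega_j}&\le|t|^2-1-|t-\omega|^2,\\
2\sum_j\omega_j^2\log\frac{\omega_j}{r_j'}&\le\sum_j(\omega_j-r_j')^2\Big(1+\frac{\omega_j}{r_j'}\Big)^2\le\frac CN.
\end{align*}
Since $|t|^2\le1+d/N$, adding these gives $\ell(\alpha)\le C-cD^2$.

At the other points of the support the negative coordinates are $O(1)$. Replacing them by $0$ gives a point to which the same computation applies, and changes $\ell$ by $O(1+\log D)$. So $\ell\le C-cD^2$ on the whole support. By \eqref{ycoord} and \eqref{logs}, at each point of the support the $y$-gradient of $\ell$ is $O(|\ell|+D^2)$. The $y$-derivatives of $\psi_ke^\ell$ of order $\le d+1$ are thus $O(e^{-cD^2})$, and \ref{M2} gives \eqref{decay}.

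\textbf{Step 4:} summation. We have $\|f\|_{H^p}^p=\int_\Sigma\|f\|_r^p\,d\sigma(r)$, where $d\sigma$ is a constant multiple of $r_1\cdots r_d$ times surface measure. Put $K_k(r)=e^{-cN|r-\pi(k)|^2}$. The points $\pi(k)$ are $c/\sqrt N$-separated, and $r_j\le CD\,\pi(k)_j$. Hence
\[
\sum_kK_k\le C,\qquad \int_\Sigma K_k\,d\sigma\le C\sigma(E_k).
\]
By \eqref{tube} and \eqref{decay},
\[
\|S_Nf\|_r\le C(\Theta_N+W_N^*)\sum_kK_k(r)\inf_{r'\in E_k}\|f\|_{r'}.
\]
For $p=\infty$ this is the assertion. For $p<\infty$ apply Jensen's inequality to the sum and integrate over $\Sigma$.
\end{proof}

\section{Summation over bodies with H\"older continuous normals}\label{holder}

\subsection{Representation of test polynomials}

Let $A\xi=b+L\xi$ be an invertible affine map, and put
\[
J=|\det L|,\qquad \varrho(L)=\min_{n\in\Z^d\setminus\{0\}}|L^Tn|.
\]
For $u\in C_c^\infty(\R^d)$ let $\check u(y)=\int u(\xi)e(\xi\cdot y)\,d\xi$. Poisson summation gives
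\begin{equation}\label{poisson}
P_u(x):=\sum_{\alpha\in\Z^d}u(A^{-1}\alpha)e(\alpha\cdot x)=J\sum_{n\in\Z^d}e(b\cdot(x+n))\,\check u(L^T(x+n)).
\end{equation}
When $\varrho(L)$ is large, the lattice $A^{-1}\Z^d$ is finely distributed, even if $A^{-1}$ does not contract every direction.

\subsection{Several lemmas}

\begin{lem}\label{dense}
Along any sequence of maps $A$ with $\varrho(L)\to\infty$,
\[
J^{-1}\sum_\alpha u(A^{-1}\alpha)\to\int u,\qquad \limsup J^{-1/p'}\|P_u\|_p\le\|\check u\|_{L^p(\R^d)}.
\]
\end{lem}
\begin{proof}
The first assertion follows from \eqref{poisson} at $x=0$. Next, $J^{-1/p'}\|P_u\|_p$ is at most the $L^p$ norm, over a fundamental domain, of the periodization of $|\check u|$ by $L^T\Z^d$. For fixed $M$, the translates of $|\check u|1_{\{|y|\le M\}}$ eventually have disjoint supports. The periodization of the rest tends to $0$ in $L^1$ and in $L^\infty$ as $M\to\infty$, uniformly for $\varrho(L)\ge1$.
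\end{proof}

The next lemma is Fefferman's theorem in local form. Let $Q=(0,1)\times(-2,2)$.

\begin{lem}\label{fefferman}
Let $\gamma\in C^1[0,1]$ be non-affine with $|\gamma|\le1$, and let $U$ be the part of $Q$ on one side of its graph. If $p\neq2$, there is no constant $C$ such that
\begin{equation}\label{bilinear}
\Big|\int_Uu\bar v\Big|\le C\|\check u\|_p\|\check v\|_{p'}\qquad\text{for all }u,v\in C_c^\infty(Q).
\end{equation}
\end{lem}
\begin{proof}
For $p\in\{1,\infty\}$, \eqref{bilinear} would make $1_U$ locally the Fourier transform of a finite measure, hence continuous. For $1<p<\infty$ we recall Y.~Meyer's argument from \cite{Fef71}. By Khintchine's inequality, \eqref{bilinear} implies
\[
\Big|\sum_j\int_Uu_j\bar v_j\Big|\le C\Big\|\Big(\sum_j|\check u_j|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_j|\check v_j|^2\Big)^{1/2}\Big\|_{p'}.
\]
Apply this to $u_j((\xi-\xi^j)/\eps)$ and $v_j((\xi-\xi^j)/\eps)$, with $\xi^j$ on the graph, and let $\eps\to0$. We get the same inequality for all $u_j,v_j\in C_c^\infty(\R^2)$, with $U$ replaced in the $j$-th term by a half-plane whose edge is parallel to the tangent at $\xi^j$. The slopes of the tangents fill an interval, and a linear change of variables maps any finite set of directions into that interval. Thus the $\ell^2$-valued inequality holds for half-plane multipliers in arbitrary directions. This is the inequality disproved in \cite{Fef71} by means of Besicovitch sets.
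\end{proof}

We now select scales at which the boundary is visibly curved. This is the only place where the H\"older condition is used.

\begin{lem}\label{blowup}
Let $g\in C^{1,\beta}$ be convex or concave, and not affine, on an open interval. There are $\eps_i\to0$ and $a_i\to a$, with $g'(a)$ irrational, such that
\[
\mu_i:=|g'(a_i+\eps_i)-g'(a_i)|\ge c\eps_i
\]
and the functions
\[
\gamma_i(t)=\frac{g(a_i+\eps_it)-g(a_i)-g'(a_i)\eps_it}{\eps_i\mu_i}
\]
converge in $C^1[0,1]$ to a non-affine function $\gamma$ with $|\gamma|\le1$.
\end{lem}
\begin{proof}
We may take $\beta\le1$. Let $\mu=|dg'|$, a nonzero measure. Every level set of $g'$ is $\mu$-null, and $\liminf_{h\to0}\mu([a-h,a+h])/h>0$ for $\mu$-almost every $a$. Fix such an $a$ with $g'(a)$ irrational, and put $I_i^0=[a-1/i,a+1/i]$.

The ratio $\mu(I)/|I|^{\beta/2}$ tends to $0$ with $|I|$. Among the subintervals of $I_i^0$ it therefore attains its maximum, say at $I_i=[a_i,a_i+\eps_i]$. Then
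\[
\mu_i=\mu(I_i)\ge\mu(I_i^0)\,(\eps_i/|I_i^0|)^{\beta/2}\ge c\eps_i.
\]
Maximality also gives $|\gamma_i'(t)-\gamma_i'(t')|\le|t-t'|^{\beta/2}$. Since $\gamma_i(0)=\gamma_i'(0)=0$ and $|\gamma_i'(1)|=1$, the Arzel\`a--Ascoli theorem provides the required subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{divergence}}

\begin{proof}
By Lemma \ref{comparison} it is enough to reach a contradiction from $\sup_N\Lambda_N(F^p)<\infty$.

\textbf{Step 1:} reduction to a plane. Near the given point, $\partial\Omega$ is the graph over a coordinate hyperplane of a convex or concave function, which is not affine. If this function were affine in each variable separately, it would be a polynomial whose Hessian is semidefinite with zero diagonal, hence zero. So it is non-affine in one of the variables when the other $d-2$ are frozen at suitable values, which by continuity we may take rational. Call the resulting function of one variable $g$.

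We restrict $N$ to multiples of a common denominator of the frozen values, and use only polynomials with spectrum in the corresponding lattice plane. Up to a fixed character these are polynomials on $\T^2$. By Theorem \ref{lowerloc}, the window norms of the planar section are bounded near the dilated graph of $g$.

\textbf{Step 2:} choice of coordinates. Apply Lemma \ref{blowup}. Choose admissible $N_i\sim c_0\eps_i^{-2}$ and set
\[
A_i\xi=N_i\big(a_i+\eps_i\xi_1,\ g(a_i)+g'(a_i)\eps_i\xi_1+\eps_i\mu_i\xi_2\big).
\]
If $c_0$ is small, $A_iQ$ lies in a window. The set $U_i=Q\cap A_i^{-1}(N_i\Omega)$ is the part of $Q$ on one side of the graph of $\gamma_i$. The linear part of $A_i$ satisfies
\[
L_i^Tn=\big(N_i\eps_i(n_1+g'(a_i)n_2),\ N_i\eps_i\mu_i\,n_2\big),
\]
where $N_i\eps_i\to\infty$ and $N_i\eps_i\mu_i\ge c$. If these vectors stayed bounded along a subsequence for some nonzero $n=n(i)$, then $n_2$ would be bounded and $n_1+g'(a_i)n_2\to0$. This is impossible because $g'(a)$ is irrational. Hence $\varrho(L_i)\to\infty$.

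\textbf{Step 3:} passage to the limit. For $u,v\in C_c^\infty(Q)$, Parseval's identity gives
\[
\Big|J_i^{-1}\sum_\alpha(1_{U_i}u\bar v)(A_i^{-1}\alpha)\Big|\le C\,J_i^{-1/p'}\|P_u\|_p\cdot J_i^{-1/p}\|P_v\|_{p'}.
\]
By Lemma \ref{dense}, the counting measures of $A_i^{-1}\Z^2$, divided by $J_i$, converge vaguely to Lebesgue measure. Also $\gamma_i\to\gamma$ uniformly, and the graph of $\gamma$ has measure zero. Letting $i\to\infty$ we obtain \eqref{bilinear}, contrary to Lemma \ref{fefferman}. The last assertion of the theorem follows from the uniform boundedness principle.
\end{proof}

\section{Summation over bodies with positive curvature}\label{curved}

In this section $\Omega$ is curved, $N$ is large, and
\begin{equation}
R=N^{\frac{d-1}{2d}}.
\end{equation}
For $\xi^0\in\partial\Omega$ with outer unit normal $\nu$, we use the coordinates
\begin{equation}\label{parabolic}
\alpha=A\xi=N\xi^0+\sqrt N\,\xi'+\xi_d\,\nu,\qquad \xi'\in\nu^\perp,\ \xi_d\in\R.
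\end{equation}
Here $J=R^d$ and $L^Tx=(\sqrt N x',x\cdot\nu)$, where $x'$ is the projection of $x$ on $\nu^\perp$. In the region $|\xi'|\le3$, $|\xi_d|\le3\sqrt N$, the body $N\Omega$ is given by $\xi_d\le g_N(\xi')$. Uniformly in $N$ and $\xi^0$, the functions $g_N$ are bounded in $C^\infty$, have negative definite Hessians, and satisfy $-K\le g_N\le0$.

\subsection{Several lemmas}

We begin with the Fourier transform of a shell of thickness $1/R$.

\begin{lem}\label{shell}
Fix $\chi\in C_c^\infty(\{|\xi'|<3\})$ and $\eta\in C_c^\infty(\R)$, and let
\[
u(\xi)=\chi(\xi')\,\eta\big(R(\xi_d-g_N(\xi'))\big).
\]
Then
\begin{equation}\label{shell1}
|\check u(y)|\le CR^{-1}(1+|y|)^{-\frac{d-1}2}(1+|y|/R)^{-d-1}.
\end{equation}
If the moments of $\eta$ of order less than $d$ vanish, then also
\begin{equation}\label{shell2}
|\check u(y)|\le CR^{-\frac{d+1}2}(1+|y|/R)^{-d-1}.
\end{equation}
\end{lem}
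\begin{proof}
We have
\[
\check u(y)=R^{-1}\check\eta(y_d/R)\int\chi(\xi')\,e\big(y'\cdot\xi'+y_dg_N(\xi')\big)\,d\xi'.
\]
By stationary phase the integral is $O((1+|y|)^{-(d-1)/2})$, and it decreases rapidly in the region $|y'|\ge C|y_d|$. The function $\check\eta$ decreases rapidly, and in the second case it also satisfies $|\check\eta(t)|\le C|t|^{(d-1)/2}$. Both bounds follow.
\end{proof}

\begin{lem}\label{direction}
There is $\xi^0\in\partial\Omega\cap(0,\infty)^d$ for which $\varrho(L)\ge cR$ for all $N$.
\end{lem}
\begin{proof}
We use Perron's construction of badly approximable directions. The normals at points of $\partial\Omega\cap(0,\infty)^d$ form an open set. So we can arrange that $\nu$ is proportional to $(\vartheta_1,\ldots,\vartheta_d)$, a basis of a real number field of degree $d$. Let $(\vartheta_j^*)$ be the dual basis for the trace form.

For nonzero $n\in\Z^d$, the norm of $\sum n_j\vartheta_j^*$ is at least $c$ in absolute value. This number is $O(|n|)$. Each of its other $d-1$ conjugates is a linear form in $n$ that vanishes at $\nu$, and so is $O(|n'|)$. Thus $|n|\,|n'|^{d-1}\ge c$, and
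\[
|L^Tn|^d\ge|n|\,(\sqrt N|n'|)^{d-1}\ge cR^d.\qedhere
\]
\end{proof}

The lower bound comes from testing against a shell with cancellation, as in the classical lower bounds for Lebesgue constants (see \cite{Lif}).

\begin{lem}\label{lower}
With $\xi^0$ as in Lemma \ref{direction}, $W_N(N\xi^0)\ge cR^{ds-1/2}$ for $1\le p\le\infty$.
\end{lem}
\begin{proof}
Take real functions $\eta_-\in C_c^\infty(-\infty,0)$ with integral $1$, and $\eta_+\in C_c^\infty(0,\infty)$, such that $\eta=\eta_-+\eta_+$ has vanishing moments of order less than $d$. Take $\chi\geq0$ with integral $1$, supported in $|\xi'|<1/4$. Let $u$ and $u_-$ be the functions of Lemma \ref{shell} built from $\eta$ and $\eta_-$. Let $v$ be a fixed real bump function, supported in $|\xi'|<1/2$ and equal to $1$ on the support of $u$. The spectra of $P_u$ and $P_v$ lie in $B(N\xi^0,\sqrt N)$.

The points $L^T(x+n)$, $n\in\Z^d$, are $cR$-separated. So \eqref{poisson} and \eqref{shell2} give
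\[
\|P_u\|_\infty\le CR^{\frac{d-1}2},\qquad \|P_v\|_1\le C,\qquad \|P_v\|_\infty\le CR^d.
\]
With $q=\min(p,p')$ it follows that $\|P_v\|_q\le CR^{d/2-ds}$. On the other hand, by \eqref{poisson} and \eqref{shell1},
\[
\langle T_{1_{N\Omega}}P_v,P_u\rangle=\langle T_{1_{N\Omega}}P_u,P_v\rangle=P_{u_-}(0)=R^{d-1}\big(1+O(R^{-\frac{d-1}2})\big).
\]
Use the first pairing if $p\le2$ and the second if $p\ge2$. In both cases
\[
R^{d-1}\le CW_N(N\xi^0)\,R^{\frac{d-1}2}R^{\frac d2-ds}.\qedhere
\]
\end{proof}

For the upper bounds we must allow all normal directions, including rational ones.

\begin{lem}\label{upper}
If $p\in\{1,\infty\}$, or if $s>1/(d-1)$, then $W_N(b)\le CR^{ds-1/2}$ for all $b\in\R^d$.
\end{lem}
\begin{proof}
We may assume that the window contains a point $N\xi^0$ with $\xi^0\in\partial\Omega$, since otherwise $W_N(b)\le1$. In the coordinates \eqref{parabolic} the window lies in $|\xi'|\le2$, $|\xi_d|\le2\sqrt N$. Let $\zeta_0$ be smooth, equal to $1$ on $(-\infty,-K-1]$ and to $0$ on $[-K,\infty)$. Let $\zeta_1\in C_c^\infty(\R)$ equal $1-\zeta_0$ on $(-\infty,0]$. On the window,
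\begin{equation}\label{split}
1_{N\Omega}=\zeta_0(\xi_d)+\zeta_1(\xi_d)1_{\{\xi_d\le g_N(\xi')\}}.
\end{equation}
There the first term is a sum of $O(\log N)$ dilated bump functions of $\xi_d$, so it contributes $O(\log N)$. The factor $\zeta_1(\xi_d)$ has bounded $M_1$ norm. It remains to estimate the second term.

\textbf{Case I:} $p\in\{1,\infty\}$. Let $\Pi$ be the image under $L$ of the cylinder $|\xi'|\le2$, $|\xi_d|\le K+1$. It contains the unit ball and has volume $\asymp R^d$. In \eqref{split} we may replace the last indicator by that of the convex set $N\Omega\cap(N\xi^0+\Pi)$. By Lemma \ref{convex} its $M_1$ norm is $O(R^{(d-1)/2})$, as required.

\textbf{Case II:} $s>1/(d-1)$. We bound the $M_p$ norm of a function that agrees with the second term on the window, so by \ref{M1} we may take $p\le2$. Insert a factor $\chi(\xi')$ equal to $1$ for $|\xi'|\le2$, and decompose $1_{\{\xi_d\le g_N\}}$ dyadically. This gives pieces
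\[
\chi(\xi')\,\eta\big((\xi_d-g_N(\xi'))/\delta\big),\qquad 1/R\le\delta\le C,
\]
and a bounded remainder $m$ supported in $|\xi_d-g_N|\le C/R$.

By the Fefferman--Stein estimate, valid for $s\ge1/(d+1)$, such a piece has multiplier norm $O(\delta^{1/2-ds})$ on $L^p(\R^d)$; see \cite{Fef73} and \cite[Section 2.3]{Sog}. The constant depends only on the bounds for $g_N$ stated above. By \ref{M2} the pieces contribute $O(R^{ds-1/2})$ in total.

For the remainder, choose $u\ge|m|^2$ of the form in Lemma \ref{shell}, and regard $m$ and $u$ as functions of $\alpha$. Then
\begin{equation}\label{TT}
\|T_mf\|_p^2\le\|T_mf\|_2^2\le\|T_u\|_{p\to p'}\|f\|_p^2.
\end{equation}
We run Tomas's argument on the torus. Split $\check u$ smoothly into pieces supported in $1+|y|\asymp Y$, with $Y\ge1$ dyadic, and split the kernel \eqref{poisson} accordingly.

The points $x+n$ with $|L^T(x+n)|\le CY$ lie in a cylinder of length $O(Y)$ and radius $O(Y/\sqrt N)$. Since $R\le\sqrt N$, there are $O(Y(1+Y/R)^{d-1})$ of them. By \eqref{shell1}, the $Y$-th piece of $T_u$ thus has norm $O(R^{d-1}Y^{-(d-3)/2})$ from $L^1$ to $L^\infty$.

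The multiplier of this piece is the convolution of $u$ with a rapidly decreasing function of height $O(Y^d)$ and width $1/Y$. The integral of $u$ over any ball of radius $h$ is $O(h^{d-1}/R)$. So the piece has norm $O(Y/R)$ on $L^2$. Interpolating,
\[
\|T_u\|_{p\to p'}\le CR^{2ds-1}\sum_YY^{1-(d-1)s}\le CR^{2ds-1}.
\]
Together with \eqref{TT} this completes the proof.
\end{proof}

\begin{lem}\label{critical}
If $\Omega$ has the Bochner--Riesz property and $q=2d/(d-1)$, then $\|1_{N\Omega}\|_{M_q}\le C_\eps N^\eps$ for every $\eps>0$.
\end{lem}
\begin{proof}
Let $\tau=N^{-d-2}$. Let $\phi$ be a smooth step, equal to $1$ on $(-\infty,1-\tau]$ and to $0$ on $[1,\infty)$, with $|\phi''|\le C\tau^{-2}$. For $0<\lambda<1$ the beta integral gives
\[
\phi(x)=c_\lambda\int(t-x)_+^\lambda\Phi(t)\,dt,\qquad \Phi(t)=\int(w-t)_+^{-\lambda}\phi''(w)\,dw.
\]
The function $\Phi$ vanishes for $t>1$. Since $\int\phi''=0$, it is $O((\tau+|1-t|)^{-1-\lambda})$. By dilation and \ref{M2}, the multiplier $\phi(G(\alpha)/N)$ therefore has $M_q$ norm at most $C_\lambda\tau^{-\lambda}$, and $\lambda$ is arbitrarily small.

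The difference $m=1_{N\Omega}-\phi(G/N)$ is bounded by $1$. On the lattice it is supported in the set $E$ where $1-\tau\le G(\alpha)/N\le1$. We use the discrete restriction theorem of Bourgain and Demeter \cite[Theorem 2.2]{BD}: for a $c/N$-separated set of points $\xi\in\partial\Omega$, and $2\le q\le2(d+1)/(d-1)$, the $L^q$ average of $\sum a_\xi e(\xi\cdot y)$ over a ball of radius $CN^2$ is at most $C_\eps N^\eps\|a\|_2$.

Apply it to the points $\alpha/G(\alpha)$, $\alpha\in E$, and the ball centred at $0$. Replacing these points by $\alpha/N$ changes the sum by $O(N^2\tau\|a\|_1)=O(\|a\|_2)$ on the ball. By periodicity,
\[
\Big\|\sum_{\alpha\in E}a_\alpha e(\alpha\cdot x)\Big\|_{L^q(\T^d)}\le C_\eps N^\eps\|a\|_2.
\]
Hence $\|T_mf\|_q\le C_\eps N^\eps\|f\|_2\le C_\eps N^\eps\|f\|_q$.
\end{proof}

\subsection{Proofs of Theorems \ref{lebesgue} and \ref{growth}}

\begin{proof}
By Lemma \ref{comparison}, Theorems \ref{lowerloc} and \ref{upperloc}, and Lemma \ref{lower},
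\[
cR^{ds-1/2}\le\Lambda_N(X^p)\le C(\log N+W_N^*).
\]
Also $\Lambda_N(X^p)\ge1$, and $R^{ds-1/2}=N^{\kappa(p)}$ when $s\ge1/(2d)$. This proves Theorem \ref{growth}(1). Lemma \ref{upper} then gives Theorem \ref{growth}(2) and, since $\kappa(1)=\kappa(\infty)=(d-1)^2/(4d)$, Theorem \ref{lebesgue}.

For part (3), recall that every curved body in $\R^2$ has the Bochner--Riesz property \cite{CS,Sjo}. Given a window, let $\varphi$ be a bump function at scale $\sqrt N$ equal to $1$ on it, and put $m=\varphi1_{N\Omega}$. Lemma \ref{critical} gives $\|m\|_{M_p}\le C_\eps N^\eps$ at $s=1/(2d)$. Lemma \ref{upper} and a partition of unity give $\|m\|_{M_p}\le CR^{(d-1)/2}$ at $s=1/2$. At $s=0$ the norm is bounded. The Riesz--Thorin theorem now yields $W_N^*\le C_\eps N^{\kappa(p)+\eps}$ for every $p$.
\end{proof}

\section{Summation over a strictly convex body}\label{strict}

We build a curve which, on every window, is extremely close to a polygonal line with a bounded number of sides.

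\subsection{Construction}

Define finitely supported probability measures $\mu_j$ on $[-1,2)$, starting from the unit mass $\mu_0$ at $-1$. The atoms of $\mu_j$ divide $[-1,2]$ into gaps. Let $\sigma_j$ be the length of the shortest gap, and put $\tau_j=\min(\sigma_j,1)^4/200$. To obtain $\mu_{j+1}$, treat each atom $x$ of $\mu_j$ as follows. Leave the fraction $(1-\tau_j)/2$ of its mass at $x$, move the same fraction to $x+\tau_j$, and move the fraction $\tau_j$ to the midpoint of the gap to the right of $x$.

\begin{lem}\label{measure}
The measures $\mu_j$ converge weakly to a measure $\mu$ with no atoms and with support $[-1,2]$. For every $1$-Lipschitz function $h$,
\begin{equation}\label{transport}
\Big|\int h\,d\mu-\int h\,d\mu_j\Big|\le3\tau_j.
\end{equation}
\end{lem}
\begin{proof}
The $j$-th step moves mass by at most $2\tau_j$ on average. Also $\sigma_{j+1}=\tau_j$, so $\tau_{j+1}\le\tau_j/200$. This gives the convergence and \eqref{transport}.

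The atoms of $\mu_j$ have mass at most $2^{-j}$. Applying \eqref{transport} to a tent function of half-width $\sigma_j/2$, we get $\mu(\{x\})\le2^{-j}+6\tau_j/\sigma_j\to0$.

Finally, the gaps of $\mu_j$ have length at most $3\cdot2^{-j}$, and a fraction at least $\prod_i(1-\tau_i)>0$ of each atom of $\mu_j$ stays within $2\tau_j$ of that atom at all later steps. So $\mu$ has full support.
\end{proof}

On $[-1,2]$ put
\[
g(x)=c_1-x-\int(x-y)_+\,d\mu(y),
\]
with $c_1$ chosen so that $g(1)=0$. By Lemma \ref{measure}, $g$ is $C^1$, strictly concave and decreasing. Complete its graph to a strictly convex closed $C^1$ curve surrounding the origin, and let $\Omega$ be the body it bounds. Near the closed first quadrant, $\partial\Omega$ is the graph of $g$.

Let $g_j$ be given by the same formula, with the same $c_1$ and with $\mu_j$ in place of $\mu$. It is piecewise affine, with corners at the atoms of $\mu_j$, and $|g-g_j|\le3\tau_j$ by \eqref{transport}.

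\subsection{Proof of Theorem \ref{example}}

\begin{proof}
Let $1<p<\infty$. By Lemma \ref{comparison} and Theorem \ref{upperloc} it suffices to bound $W_N^*$ for large $N$. Take a window that meets both the quadrant and $N\partial\Omega$. In it, $N\Omega$ is given by $\alpha_2\le Ng(\alpha_1/N)$, and $\alpha_1/N$ ranges over an interval $I$ of length $2/\sqrt N$.

Choose $j$ with $\sigma_j\le2/\sqrt N<\sigma_{j-1}$. Then $I$ contains at most one atom of $\mu_{j-1}$, hence at most five atoms of $\mu_j$. Moreover $|g-g_j|\le3\sigma_j^4/200\le N^{-2}$. Cut the window into at most six vertical strips, on each of which $\ell(\alpha_1)=Ng_j(\alpha_1/N)$ is affine.

In one such strip, the points with $\alpha_2<\ell(\alpha_1)-1/N$ belong to $N\Omega$, and those with $\alpha_2>\ell(\alpha_1)+1/N$ do not. The remaining points lie in a parallelogram of area at most $4/\sqrt N<1/2$, so the lattice points among them are collinear. By convexity, those that belong to $N\Omega$ are the lattice points of a segment, and a segment is an intersection of four half-planes.

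On the lattice points of the window, $1_{N\Omega}$ therefore agrees with a sum of boundedly many terms, each a product of boundedly many indicators of half-planes. By \ref{M1}, $W_N^*\le C$.
\end{proof}

\appendix
\section{The Lebesgue constant of a convex set}\label{appendix}

The following bound combines Yudin's argument by moduli of continuity \cite{Yud} with lattice reduction.

\begin{lem}\label{convex}
Let $\Pi\subset\R^d$ be an origin-symmetric convex body containing the unit ball, and let $E$ be a convex subset of a translate of $\Pi$. Then
\[
\|1_E\|_{M_1}\le C_d\,|\Pi|^{\frac{d-1}{2d}}.
\]
\end{lem}
\begin{proof}
Let $\lambda_1\le\cdots\le\lambda_d\le1$ be the successive minima of $\Pi$. By Minkowski's second theorem $|\Pi|\prod\lambda_j\asymp1$, and $\Z^d$ has a basis with $v_j\in j\lambda_j\Pi$; see \cite[Chapters V and VIII]{Cas}. By Cramer's rule, the $j$-th coordinate in this basis of a point of $\Pi$ is at most $C|\Pi|\prod_{i\ne j}\lambda_i\le C/\lambda_j$ in absolute value.

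The $M_1$ norm is invariant under $GL_d(\Z)$ and under lattice translations. So we may assume that $E\subset\prod[-R_j,R_j]$, where $R_j\ge1$ and $V:=\prod R_j\le C|\Pi|$. Let $D(x)=\sum_{\alpha\in E\cap\Z^d}e(\alpha\cdot x)$ for $x\in[-\frac12,\frac12]^d$.

Each line parallel to the $j$-th axis meets $E$ in an interval, and $O(V/R_j)$ lattice lines meet it at all. By Parseval's identity,
\[
\int|1-e(hx_j)|^2|D(x)|^2\,dx\le ChV/R_j,\qquad h=1,2,\ldots.
\]
We have $|1-e(hx_j)|\ge1$ for $1/(4h)\le|x_j|\le1/(2h)$. Put $\|x\|=\max_jR_j|x_j|$. Summing over dyadic $h\le R_j/t$ and over $j$, we get
\[
\int_{\|x\|>t}|D|^2\le CV/t.
\]
The set $\{\|x\|\le2t\}$ has measure at most $\min(1,Ct^d/V)$, and $|D|\le CV$. The Cauchy--Schwarz inequality on the shells $t<\|x\|\le2t$ now gives
\[
\|D\|_1\le C+C\sum_{t=1,2,4,\ldots}\min\big(V/t,\ t^{d-1}\big)^{1/2}\le CV^{\frac{d-1}{2d}}.\qedhere
\]
\end{proof}

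\end{document}
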